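\documentclass[12pt,reqno]{amsart}
\usepackage{enumerate}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue,urlcolor=magenta]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\s}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title[A two-point proof for Hessian quotient equations]
{A two-point proof of interior Hessian estimates for Hessian quotient equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the interior $C^2$ estimate of Dong and Zhang for
admissible semiconvex solutions of $\frac{\sigma_k}{\sigma_l}(D^2u)=f(x,u)$,
where $k-l\in\{1,2\}$. The proof is a single application of the maximum
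principle to the first-order Taylor remainder of the solution. Besides the
classical concavity of the operator, it uses only a lower bound for the
linearized coefficients, which we derive from Newton's inequality. The equation
is differentiated once, so the estimate holds for Lipschitz $f$, and the bound
is explicit.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

This paper concerns the Hessian quotient equation
\begin{equation}\label{eq}
 \frac{\s_k}{\s_l}(D^2u)=f(x,u),\qquad k-l\in\{1,2\}.
\end{equation}
A solution is \emph{admissible} if the eigenvalues of $D^2u$ lie in the
G{\aa}rding cone $\Gamma_k$, and \emph{semiconvex} if $D^2u$ is bounded from
below. Dong and Zhang \cite{DZ} proved that such solutions satisfy an interior
$C^2$ estimate. We show that their theorem follows from the second derivative
test for one explicit function of two points.

For the equation $\s_k(D^2u)=f$, the first purely interior Hessian bound is due
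to Heinz \cite{Heinz}, for $n=k=2$. The examples of Pogorelov \cite{Pogorelov}
and Urbas \cite{Urbas} rule out such a bound when $k\geq3$. For $\s_2=1$, Warren
and Yuan \cite{WY} obtained it in dimension three by integrating a Jacobi
inequality. Shankar and Yuan \cite{SY} combined this method with the
Lewy--Legendre transform to treat semiconvex solutions in every dimension.

For quotients, Lu \cite{Lu} proved the estimate for $\s_n/\s_{n-1}$ and
$\s_n/\s_{n-2}$, and found singular solutions when $k-l\geq3$. Jiao and Sui
\cite{JS} studied $k=2$, and Mei and Yan \cite{MY} studied $k=3$. For convex
solutions and general $k$, Lu and Tsai reduced the problem to a refined
concavity inequality, which was proved by Tsai \cite{Tsai} for $l=k-1$ and by Li
and Wu \cite{LW1} in both cases. Doubling and compactness arguments for convex
solutions appear in \cite{Fung,Liu}. Dong and Zhang \cite{DZ} deduced the
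refined inequality under semiconvexity from a corresponding one for $\s_k$. They
then passed through a Jacobi inequality, the Lewy--Legendre transform, the local
maximum principle and repeated integration by parts. For constant $f$, Qiu and
Yan \cite{QY} and Li and Wu \cite{LW2} have since removed the semiconvexity
assumption; see also Wu \cite{Wu}. The proofs in \cite{QY,LW2} solve an auxiliary
Dirichlet problem, separate its solution from $u$, and use the gap as a cutoff in
a Pogorelov-type computation.

None of these steps is needed here. Throughout the paper we write
\[
 F=\Big(\frac{\s_k}{\s_l}\Big)^{\frac1{k-l}},\qquad
 F^{ij}=\frac{\partial F}{\partial u_{ij}},\qquad \cF=\sum_iF^{ii}.
\]
The restriction on $k-l$ enters only through the following bound. It says that
the ellipticity in an eigendirection decays at most like the inverse square of
the eigenvalue.

\begin{lem}\label{ell}
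Let $2\leq k\leq n$ and $k-l\in\{1,2\}$. At a diagonal matrix with eigenvalues
$\lambda\in\Gamma_k$,
\begin{equation}\label{ell eq}
 F^{ii}\geq\frac{c_0\,\cF}{1+\lambda_i^2/F^2}\quad(1\leq i\leq n),
 \qquad c_0=\frac1{2k(n-k+1)}.
\end{equation}
\end{lem}

Up to the constant, \eqref{ell eq} is known; see \cite[Lemma 2.1]{QY},
\cite[Lemma 2.2]{Wu} and \cite[Lemma 2.1]{LW2}. We include a short proof.

Our argument belongs to the family of multi-point maximum principles. The use of
a concave modulus goes back to Ishii and Lions \cite{IL}, and bounding a Taylor
remainder is the flat analogue of the non-collapsing estimate of Andrews,
Langford and McCoy \cite{ALM}. The closest work is that of Hung, Liu and
Trudinger \cite{HLT}, who treat the $\s_2$ and Monge--Amp\`ere equations with a
three-point function. They also report an earlier two-point argument for these
two equations, in which the equation is differentiated once; we know it only
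from their description. The logarithmic profile and the quadratic localization
term in our test function \eqref{Z} both have counterparts in \cite{HLT}, and we
claim no priority for them. Our observation is that, for a convex function,
sliding the two points along the line joining them produces a gain that is
quadratic in the Hessian in that direction. This gain cancels exactly the loss
of ellipticity allowed by \eqref{ell eq}, and yields the following result.

\begin{thm}\label{main}
Let $2\leq k\leq n$ and $k-l\in\{1,2\}$. Let $u\in C^3(B_9)$ be an admissible
solution of \eqref{eq}, where $f$ is positive and locally Lipschitz on
$B_9\times\mathbb R$. Suppose that $D^2u\geq-KI$ with $K\geq0$, and let
$M\geq\|u\|_{L^\infty(B_8)}$. Then
\[
 |D^2u(0)|\leq\exp\Big(C\big(1+K+\|u\|_{L^\infty(B_8)}\big)^2\Big),
\]
where $C$ depends only on $n$, $k$, and the minimum and the Lipschitz constant
of $f$ on $\bar B_7\times[-M,M]$.
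\end{thm}

\begin{rem}
Theorem \ref{main} contains \cite[Theorem 1.1]{DZ}, which assumes in addition
that $u\in C^4$, $f\in C^2$ and $1\leq l<k\leq n-1$, and whose constant depends
on $\|f\|_{C^2(\bar B_7\times[-M,M])}$. For semiconvex solutions of the
$\s_2/\s_1$ equation, Lipschitz right-hand sides were treated by Ji and Liang
\cite{JL}.
\end{rem}

Section \ref{sec:2} lists the classical facts that we use and proves Lemma
\ref{ell}. Section \ref{sec:3} contains the two-point inequality, a statement
about convex functions that involves no equation. In Section \ref{sec:4} we
combine the two lemmas to prove Theorem \ref{main}.

\section{Preliminaries}\label{sec:2}
\subsection{Symmetric functions}

Let $\s_j(\lambda)$ be the $j$-th elementary symmetric function of
$\lambda\in\mathbb R^n$, and let
\[
 \Gamma_k=\{\lambda\in\mathbb R^n:\s_1(\lambda)>0,\dots,\s_k(\lambda)>0\}.
\]
We write $\s_{j;i}$ for $\s_j$ evaluated with $\lambda_i$ replaced by $0$. By
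convention $\s_0=\s_{0;i}=1$ and $\s_{-1;i}=0$. The following classical facts
are the only results that we quote; see \cite{HLP} for (2), and \cite{CNS,Tr}
for (3) and (4).
\begin{enumerate}[(1)]
\item $\s_j=\s_{j;i}+\lambda_i\s_{j-1;i}$ and
      $\sum_i\s_{k-1;i}=(n-k+1)\s_{k-1}$.
\item (Newton's inequality)
      $j\,\s_{j;i}\,\s_{j-2;i}\leq(j-1)\,\s_{j-1;i}^2$ for all
      $\lambda\in\mathbb R^n$ and $1\leq j\leq n$.
\item If $\lambda\in\Gamma_k$, then $\s_{j;i}>0$ for $0\leq j\leq k-1$.
\item The symmetric matrices with eigenvalues in $\Gamma_k$ form an open convex
      cone, on which $F$ is smooth, concave and homogeneous of degree one. At a
      diagonal matrix, $(F^{ij})$ is diagonal and
      $F^{ii}=\partial F/\partial\lambda_i>0$.
\end{enumerate}
By (4), any two matrices $A,B$ in this cone satisfy
\begin{equation}\label{conc}
 F^{ij}(A)(B-A)_{ij}\geq F(B)-F(A),\qquad \cF(A)\geq F(I)>0.
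\end{equation}
The second inequality is the first one with $B=I$, because
$F^{ij}(A)A_{ij}=F(A)$.

\begin{proof}[Proof of Lemma \ref{ell}]
The numbers
\[
 a_i=\frac{\s_k}{\s_{k-1}}\,\frac{\partial}{\partial\lambda_i}
     \log\frac{\s_k}{\s_l}
    =\frac{\s_{k-1;i}-F^{k-l}\s_{l-1;i}}{\s_{k-1}}
\]
are a common positive multiple of the $F^{ii}$, and $\sum_ia_i\leq n-k+1$ by (1)
and (3). It therefore suffices to show that $2ka_i(1+\lambda_i^2/F^2)\geq1$.

Fix $i$, and put $p=\s_{k-1;i}/\s_{k-1}$ and $q=\s_{k-2;i}/\s_{k-1}$. Then
$p,q>0$ and $p+\lambda_iq=1$. For $1\leq j\leq k$, facts (1) and (2) give
\begin{equation}\label{newton}
 \frac{\partial}{\partial\lambda_i}\log\frac{\s_j}{\s_{j-1}}
 =\frac{\s_{j-1;i}^2-\s_{j;i}\,\s_{j-2;i}}{\s_j\s_{j-1}}
 \geq\frac{\s_{j-1;i}^2}{k\,\s_j\s_{j-1}}.
\end{equation}
If $l=k-2$, adding \eqref{newton} for $j=k$ and $j=k-1$ gives
$ka_i\geq p^2+F^2q^2$. If $l=k-1$, then \eqref{newton} for $j=k$ gives
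$ka_i\geq p^2$, and $p>Fq$ because $p-Fq=a_i>0$. In both cases
$2ka_i\geq p^2+F^2q^2$. By the Cauchy--Schwarz inequality,
\[
 1=(p+\lambda_iq)^2\leq(p^2+F^2q^2)\big(1+\lambda_i^2/F^2\big)
 \leq2ka_i\big(1+\lambda_i^2/F^2\big).\qedhere
\]
\end{proof}

\section{Two-point inequality}\label{sec:3}

For a unit vector $e$, we write $v_e=Dv\cdot e$ for a function $v$, and
$X_{ee}=Xe\cdot e$ for a symmetric matrix $X$.

\begin{lem}\label{two}
Let $R,\ve>0$. Let $v$ be convex and $C^3$ in a neighborhood of $\bar B_2$, with
$|Dv|\leq R$ on $\bar B_2$. Suppose that $D^2v(0)$ has an eigenvalue larger than
$\ve\exp(3R/\ve)$. Then there are $x\in B_1$, $t\in(0,1)$, a unit vector $e$ and
a number $\mu\geq3R$ such that
\begin{equation}\label{two1}
 |D^2v(x)e|\leq\mu+4R,
\end{equation}
and such that the matrix $X=D^2v(x+te)-D^2v(x)-tD^2v_e(x)-4RtI$ satisfies
\begin{equation}\label{two2}
 X\leq0,\qquad X_{ee}\leq-\frac{\mu^2t}{2\ve}.
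\end{equation}
\end{lem}

\begin{proof}
Put $N=\exp(3R/\ve)$ and $\omega(t)=\ve\int_0^t\log(1+Ns)\,\mathrm ds$. For
$0<t\leq1$,
\begin{equation}\label{omega}
 \frac{\omega'(t)}t\geq3R,\qquad
 \frac1{\omega''(t)}-\frac t{\omega'(t)}
 =\frac t\ve\Big(1+\frac1{Nt}-\frac1{\log(1+Nt)}\Big)\geq\frac t{2\ve}.
\end{equation}
The first inequality holds because $\omega'$ is concave, $\omega'(0)=0$ and
$\omega'(1)\geq3R$. The second follows from $\log(1+s)\geq2s/(2+s)$ for
$s\geq0$.

On $\bar B_1\times\bar B_1$ consider
\begin{equation}\label{Z}
 Z(x,h)=v(x+h)-v(x)-Dv(x)\cdot h-\omega(|h|)-2R|h||x|^2.
\end{equation}
Since $Z(0,h)=\frac12\big(D^2v(0)h\cdot h-\ve N|h|^2\big)+o(|h|^2)$, the maximum
of $Z$ is positive. Let it be attained at $(x,h)$. The gradient bound gives
$Z\leq2R|h|(1-|x|^2)$, so $h\neq0$ and $|x|<1$. Write $h=te$ with $t=|h|$. Then
$t<1$, because
$\partial_\tau Z(x,\tau e)|_{\tau=1}\leq2R-\omega'(1)<0$. Thus $(x,h)$ is an
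interior maximum point, and $Z$ is $C^2$ near it. In particular
$X=D_x^2Z\leq0$.

Set
\[
 \mu=\frac{\omega'(t)+2R|x|^2}{t}\geq\frac{\omega'(t)}t\geq3R.
\]
The conditions $D_hZ=0$ and $D_xZ=0$ read
\[
 Dv(x+te)-Dv(x)=t\mu e,\qquad Dv(x+te)-Dv(x)=tD^2v(x)e+4Rtx.
\]
Hence
\begin{equation}\label{eigen}
 D^2v(x)e+4Rx=\mu e,
\end{equation}
which gives \eqref{two1}.

We now move both points along the line through them. The function
$(r,\tau)\mapsto Z(x+re,\tau e)$ has a local maximum at $(0,t)$. Put
$m=v_{ee}(x+te)$ and $\omega''=\omega''(t)$. The mixed second derivative at
$(0,t)$ is $m-v_{ee}(x)-4Rx\cdot e$, which equals $m-\mu$ by \eqref{eigen}. So
the Hessian there is
\[
 \begin{pmatrix}X_{ee}&m-\mu\\ m-\mu&m-\omega''\end{pmatrix}\leq0.
\]
The convexity of $v$, the sign of the lower right entry, and \eqref{omega} give
\[
 0\leq m\leq\omega''\leq\frac{\omega'(t)}t\leq\mu.
\]
Testing the matrix on the vector $(1,-\mu/\omega'')$, we obtain
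\[
 0\geq X_{ee}+\frac{\mu^2}{\omega''}+m\Big(\frac\mu{\omega''}-1\Big)^2-m
  \geq X_{ee}+\mu^2\Big(\frac1{\omega''}-\frac1\mu\Big).
\]
Since $1/\mu\leq t/\omega'(t)$, the last bracket is at least $t/(2\ve)$ by
\eqref{omega}. This proves \eqref{two2}.
\end{proof}

\section{Interior estimates}\label{sec:4}

It remains to contract the matrix $X$ of Lemma \ref{two} with $F^{ij}$.

\begin{proof}[Proof of Theorem \ref{main}]
Set $v=u+\frac K2|x|^2$ and $R=1+3K+2\|u\|_{L^\infty(B_8)}$. Since $v$ is
convex, $v_e(x)\leq v(x+e)-v(x)\leq R$ for $x\in\bar B_2$ and $|e|=1$. Hence
$|Dv|\leq R$ and $|Du|\leq2R$ on $\bar B_2$. Write \eqref{eq} as
\[
 F(D^2u)=g,\qquad g(x)=f(x,u(x))^{\frac1{k-l}}.
\]
The function $g$ is $C^1$ because $u\in C^3$. On $B_2$ we have $g\geq g_0>0$ and
$|Dg|\leq LR$, where $g_0$ and $L$ depend only on the minimum and the Lipschitz
constant of $f$ on $\bar B_7\times[-M,M]$. Define
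\[
 c_1=\frac{c_0}{1+9g_0^{-2}},\qquad C_1=4+\frac{2L}{F(I)},\qquad
 \ve=\frac{c_1}{4C_1R}.
\]

Suppose that $D^2v(0)$ has an eigenvalue larger than $\ve\exp(3R/\ve)$, and take
$x,t,e,\mu$ and $X$ from Lemma \ref{two}. Since $v-u$ is quadratic,
\[
 X=D^2u(x+te)-D^2u(x)-tD^2u_e(x)-4RtI.
\]
Choose coordinates in which $D^2u(x)$ is diagonal, with eigenvalues $\lambda_i$,
and evaluate $F^{ij}$ and $\cF$ at this matrix. Differentiating the equation
once gives $F^{ij}u_{ije}(x)=g_e(x)$. Together with \eqref{conc}, this yields
\begin{equation}\label{lower}
 F^{ij}X_{ij}\geq g(x+te)-g(x)-tg_e(x)-4Rt\cF
 \geq-2LRt-4Rt\cF\geq-C_1Rt\cF.
\end{equation}

On the other hand, $\mu\geq3R\geq1$, and \eqref{two1} gives
$|D^2u(x)e|\leq\mu+4R+K\leq3\mu$. Writing $e=(e_1,\dots,e_n)$, we deduce from
Lemma \ref{ell} that
\[
 \sum_i\frac{e_i^2}{F^{ii}}
 \leq\frac1{c_0\cF}\Big(1+\frac{|D^2u(x)e|^2}{g(x)^2}\Big)
 \leq\frac{\mu^2}{c_1\cF}.
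\]
For every $\xi\in\mathbb R^n$ we have
$(e\cdot\xi)^2\leq\big(\sum_ie_i^2/F^{ii}\big)\big(\sum_iF^{ii}\xi_i^2\big)$.
Therefore $(F^{ij})\geq c_1\mu^{-2}\cF\,e\otimes e$. Using both parts of
\eqref{two2}, we find
\[
 F^{ij}X_{ij}\leq c_1\mu^{-2}\cF X_{ee}\leq-\frac{c_1}{2\ve}\,t\cF=-2C_1Rt\cF.
\]
This contradicts \eqref{lower}, since $t\cF>0$. As $\ve\leq1$, we conclude that
\[
 -KI\leq D^2u(0)\leq D^2v(0)\leq\exp\big(12C_1R^2/c_1\big)I,
\]
which is the required estimate.
\end{proof}

\end{document}
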